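\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\hL}{\widehat{\mathcal L}}
\DeclareMathOperator{\len}{len}
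\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[A short proof of uniqueness of the $\CLE_4$ metric]
{The conformally invariant metric on $\CLE_4$:\\ a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller and Tian proved that there is only one local,
conformally invariant, geodesic metric on the loops of a $\CLE_4$ whose distances
to the boundary are given by the uniform exploration of Werner and Wu, and that
this metric is a function of the loops. We give a short proof of their theorem
directly from the axioms. The loops determine the distance to the boundary because
its Doob martingale along the exploration is continuous and of finite variation.
Locality then determines the time at which a metric ball leaves a given polygon,
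and a deterministic argument recovers the metric from these times. The proof uses
no Gaussian free field, no SLE and no quantitative estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensembles $\CLE_\kappa$, $\kappa\in(8/3,8)$, are conformally
invariant random families of loops in a simply connected planar domain
\cite{She09,SW12}. When $\kappa>4$ the loops touch, and counting the steps in a
chain of touching loops defines a conformally invariant distance between them. At
$\kappa=4$ the loops are disjoint, but a continuous version of this distance
survives. Werner and Wu \cite{WW13} found the candidate for the distance from a
loop to the boundary: it is the time at which the loop appears in a Poissonian
growth process, the \emph{uniform exploration}. They asked whether these times are
determined by the loops.

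In a series of three papers, Kammerer, Kavvadias, Miller and Tian constructed a
metric on the loops of a $\CLE_4$ as a subsequential limit when $\kappa\downarrow4$
\cite{KKMT1}, showed that it has geodesics \cite{KKMT2}, and proved the following
characterization \cite{KKMT3}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Up to null sets, only one metric on the loops of a $\CLE_4$ is geodesic, local and
conformally invariant and has the uniform exploration as its ball growth from the
boundary. The loops determine this metric.
\end{theorem}

The purpose of this paper is to give a much shorter proof, with the same hypotheses
and the same conclusion. It rests on two observations.

The first concerns the distance $T$ from the boundary to a given loop. Condition on
all the loops and grow the ball from the boundary. At time $t$, the conditional
expectation of $T$ is $t\wedge T$ plus the expected distance that remains. By
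locality, the remaining distance may be measured with an independent copy of the
metric, so its expectation can only decrease as the ball grows. It also has no
jumps. The conditional expectation of $T$ is thus a continuous martingale of finite
variation. It is therefore constant, and so $T$ is a function of the loops.

The second observation is deterministic. Let $\tau_V(\cL)$ be the time at which the
ball around a loop $\cL$ leaves a polygon $V$. Then, in the unit disk $\BD$,
\begin{equation}\label{eq:intro}
 D(\cL_1,\cL_2)\wedge\bigl(D(\cL_1,\partial\BD)+D(\cL_2,\partial\BD)\bigr)
 =\sup_{V_1\cap V_2=\emptyset}\bigl(\tau_{V_1}(\cL_1)+\tau_{V_2}(\cL_2)\bigr).
\end{equation}
By locality, each $\tau_V(\cL)$ is a distance to the boundary in a smaller domain,
so the first observation identifies it. Formula~\eqref{eq:intro} then identifies
all short distances away from $\partial\BD$, and these determine the metric.

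\subsection{Earlier work on uniqueness and measurability}

The proof in \cite{KKMT3}, which is the only earlier one known to us, has two
parts. Sections~3--6 and the appendix of that paper show that the uniform
exploration determines the metric. As in the proofs of uniqueness of the Brownian
sphere \cite{LG13,Mie13}, a general geodesic is compared with geodesics to a root.
This requires level line explorations of the Gaussian free field, independence
across scales, arm exponents for nested $\CLE_4$, and the estimates of \cite{KKMT2}.
Here all of this is replaced by \eqref{eq:intro}. Section~7 of \cite{KKMT3} then
shows that the loops determine the exploration, by comparing two size-biased
measures following Miller and Sheffield \cite{MS20}. From that argument we borrow
the idea of growing balls for two conditionally independent copies of the metric
until they meet; Lemma~\ref{lem:swap} is a form of the resampling step used there.
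The comparison of measures is replaced by the martingale described above.

This martingale has a discrete ancestor. For a hitting time $T$ of a Markov chain
$Z$ whose expected remaining time $h(Z_t)$ is non-increasing, Aldous \cite{Ald16}
uses the martingale $t\wedge T+h(Z_{t\wedge T})$ to bound the variance of $T$ by
$\BE[T]$ times the largest jump of $h$. Martingale bounds of this type in first
passage percolation go back to Kesten \cite{Kes93}. Our situation is the limiting
case without jumps. That locality should force measurability is also the theme of
Gwynne and Miller's work \cite{GM20}, where the Efron--Stein inequality is used
under a bi-Lipschitz hypothesis. We need no such hypothesis.

The left side of \eqref{eq:intro} is the metric called $D^\partial$ in \cite{KKMT1}.
The elementary properties of balls in Section~\ref{sec:balls} are close to the
``weak'' axioms of \cite{KKMT1,KKMT2}; we prove them afresh. Finally, \cite{KKMT3}
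reports that the metric was also obtained in unpublished work of Sheffield, Watson
and Wu, which we have not seen.

\subsection{Setup}

We follow the definitions of \cite[Sections~1.3 and~1.4]{KKMT3}. Let $\Gamma_U$ be
a non-nested $\CLE_4$ in a simply connected domain $U\subsetneq\BC$. For a loop
$\cL$, let $\inte(\cL)$ be the open region that it surrounds and let
$\hL=\cL\cup\inte(\cL)$. The loop surrounding $z$ is denoted by $\cL(z)$. For open
$V\subseteq U$, set
\[
 \Gamma_U|_V=\{\cL\in\Gamma_U:\cL\subseteq V\},\qquad
 V^\star=V\setminus\overline{\textstyle\bigcup_{\cL\not\subseteq V}\inte(\cL)}.
\]

Let $D$ be a metric on $\Gamma_U$. Its balls are viewed as closed subsets of the
plane. For a loop $\cL$ and sets $A,B\subseteq\overline U$, define
\begin{align*}
 \cB_t(\cL;D)&=\overline{\textstyle\bigcup_{D(\cL,\cL')\le t}\inte(\cL')},&
 D(\cL,A)=D(A,\cL)&=\inf\{t\ge0:\cB_t(\cL;D)\cap A\ne\emptyset\},\\
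 \cB_t(A;D)&=\overline{A\cup\textstyle\bigcup_{D(\cL,A)\le t}\inte(\cL)},&
 D(A,B)&=\inf\{t\ge0:\cB_t(A;D)\cap B\ne\emptyset\}.
\end{align*}
We omit $D$ from the notation for balls when it is clear, and $\inf\emptyset=\infty$.

A continuous path $P\colon[0,1]\to\overline U\setminus\bigcup_{\cL}\inte(\cL)$ is
\emph{admissible} if the points of its range that lie on loops are dense in its
range. Its \emph{length} $\len(P;D)$ is the supremum of
$\sum_{j=1}^nD(\cL_{j-1},\cL_j)$ over all times $u_0\le\dots\le u_n$ and loops with
$P(u_j)\in\cL_j$. For open $W\subseteq U$, the \emph{internal metric}
$D_W(\cL_1,\cL_2)$ is the infimum of the lengths of the admissible paths in $W$
from $\cL_1$ to $\cL_2$. Clearly $D_W\ge D$. For questions of measurability, $D$ is
identified with the array $(D(\cL(x),\cL(y)))_{x,y\in U\cap\BQ^2}$, which belongs to
a Polish space.

\subsection{Main results}

\begin{definition}\label{def:coupling}
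A \emph{geodesic $\CLE_4$ metric coupling} assigns to each simply connected
$U\subsetneq\BC$ the law of a pair $(\Gamma_U,D^U)$, where $\Gamma_U$ is a $\CLE_4$
in $U$ and $D^U$ is a random metric on $\Gamma_U$, subject to the following axioms.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item \textbf{(Geodesic metric)} Almost surely the following hold, where $\cL$ is
any loop and $X$ is any loop or a deterministic connected arc of $\partial U$.
\begin{enumerate}[label=(\roman*)]
\item Some admissible path from $X$ to $\cL$, called a \emph{geodesic}, has length
$D^U(X,\cL)$.
\item After mapping $U$ conformally onto $\BD$, the process $t\mapsto\cB_t(X)$ is
c\`adl\`ag for the Hausdorff distance.
\item If $\cB_t(X)$ meets $\cB_s(\cL)$, then $D^U(X,\cL)\le t+s$.
\end{enumerate}
Properties (i) and (iii) also hold for two disjoint deterministic arcs.
\item \textbf{(Locality)} Fix a simply connected domain $V\subseteq U$ and a
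connected arc $I\subseteq\partial U$. Let $\cG$ be the $\sigma$-algebra generated by
the loops not contained in $V$ and by the processes
$(\cB_t(X):0\le t\le D^U(X,\partial V^\star))$, where $X$ is such a loop or $X=I$.
Given $\cG$, the pairs $(\Gamma_U|_W,(D^U)_W)$ indexed by the components $W$ of
$V^\star$ are independent, and each has the law of $(\Gamma_W,D^W)$.
\item \textbf{(Conformal invariance)} For each conformal map $\phi$ defined on $U$,
the image of $(\Gamma_U,D^U)$ under $\phi$ has the law of
$(\Gamma_{\phi(U)},D^{\phi(U)})$.
\item \textbf{(Uniform exploration)} The loops $\cL\in\Gamma_U$, labeled by
$D^U(\cL,\partial U)$, have the law of a $\CLE_4$ labeled by its uniform exploration.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:strong}
A \emph{strong $\CLE_4$ metric} assigns to each $U$ a deterministic measurable map
$\Gamma_U\mapsto D^U_{\Gamma_U}$ whose value is a.s.\ a metric on $\Gamma_U$
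satisfying (I) and (IV), and such that the following hold.
\begin{enumerate}[leftmargin=3em]
\item[(II$'$)] For each simply connected domain $V\subseteq U$, a.s.\
$(D^U_{\Gamma_U})_W=D^W_{\Gamma_U|_W}$ for all components $W$ of $V^\star$.
\item[(III$'$)] For each conformal map $\phi$ defined on $U$, a.s.\ the image of
$D^U_{\Gamma_U}$ under $\phi$ is $D^{\phi(U)}_{\phi(\Gamma_U)}$.
\end{enumerate}
\end{definition}

As in \cite[Section~7]{KKMT3}, the choice $V=U$ is allowed, and the whole of
$\partial U$ counts as an arc. Remark~\ref{rem:arc} shows that the proof also works
if only proper arcs are allowed. We can now state the main theorem of \cite{KKMT3}.

\begin{theorem}[Uniqueness of the metric]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For every geodesic $\CLE_4$ metric coupling there is a strong $\CLE_4$ metric
$\widetilde D$ such that, for every $U$, a.s.\ $D^U=\widetilde D^U_{\Gamma_U}$.
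\item Any two strong $\CLE_4$ metrics $D$ and $\widetilde D$ satisfy
$D^U_{\Gamma_U}=\widetilde D^U_{\Gamma_U}$ a.s., for every $U$.
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{thm:main} uses no result from \cite{KKMT1,KKMT2,KKMT3}.
That the axioms can be satisfied at all is the subject of the first two papers. By
\cite[Theorem~1.3]{KKMT1} and \cite[Theorem~1.4]{KKMT2}, every sequence
$\kappa_n\downarrow4$ has a subsequence along which the renormalized graph metrics
of $\CLE_{\kappa_n}$ converge in law, as arrays, to the metric of a geodesic $\CLE_4$
metric coupling. Theorem~\ref{thm:main} shows that all these limits have the same
law and are functions of the loops. Together with Axiom (IV), this gives the
following consequence, as in \cite{KKMT3}.

\begin{corollary}
A strong $\CLE_4$ metric exists, and it is the limit in law of the renormalized
$\CLE_\kappa$ graph metric as $\kappa\downarrow4$. The uniform exploration is a.s.\
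determined by the $\CLE_4$.
\end{corollary}

The paper \cite{KKMT3} also proves that geodesics are unique and describes them in
terms of geodesics to the boundary. We neither use nor reprove these results.

\subsection{Outline}

\noindent\emph{Section~\ref{sec:prelim}: Preliminaries.} We list the facts about
$\CLE_4$ that we need and derive two deterministic lemmas on balls from Axiom (I).

\smallskip\noindent\emph{Section~\ref{sec:main}: Uniqueness of the metric.} We state
the two main ingredients and deduce Theorem~\ref{thm:main} from them.

\smallskip\noindent\emph{Section~\ref{sec:meas}: Measurability of the distance to
the boundary.} We prove the first ingredient by the martingale argument.

\smallskip\noindent\emph{Section~\ref{sec:exit}: Recovering the metric from exit
times.} We prove \eqref{eq:intro} and the second ingredient.

\section{Preliminaries}\label{sec:prelim}

From now on we work in $\BD$ unless stated otherwise, and write $\Gamma=\Gamma_\BD$.

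\subsection{$\CLE_4$ and the uniform exploration}

We use three standard facts. The first two are from \cite{SW12} and the third is
from \cite{WW13}.
\begin{enumerate}[label=(C\arabic*)]
\item Almost surely, the loops are Jordan curves in $\BD$, the sets $\hL$ are
pairwise disjoint, for each $\varepsilon>0$ only finitely many of them have diameter
larger than $\varepsilon$, and every point of $\BD\cap\BQ^2$ is surrounded by a loop.
\item The law of $\CLE_4$ is conformally invariant. If $V\subseteq\BD$ is a simply
connected domain then, given $V^\star$, the loops in each component $W$ of $V^\star$
form a $\CLE_4$ in the simply connected domain $W$.
\item The uniform exploration gives each loop $\cL$ a finite label $t_\cL$, and
$t_{\cL(0)}$ has an exponential law. In particular $\BE[t_{\cL(0)}]<\infty$.
\end{enumerate}
In the rest of this section, $\Gamma$ is a fixed family of loops as in (C1).

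\subsection{Saturated sets and polygons}

Call a subset of $\overline\BD$ \emph{saturated} if it contains every $\hL$ that it
meets. Complements in $\overline\BD$ and connected components of saturated sets are
saturated. For compact $K\subseteq\overline\BD$, let $[K]$ be the union of $K$ and
of all the $\hL$ that meet $K$. By (C1), $[K]$ is compact and is the smallest
saturated set containing $K$. A saturated set which meets $[K]$ also meets $K$.

Let $\cV$ be the countable set of Jordan domains whose closure lies in $\BD$ and
whose boundary is a simple polygon with vertices in $\BQ^2$. We call them
\emph{polygons}. For $V\in\cV$, we have $\cL\subseteq V$ if and only if
$\hL\subseteq V$. Hence $V^\star=\overline\BD\setminus[\overline\BD\setminus V]$;
that is, $V^\star$ is the largest saturated subset of $V$.

For a compact connected set $K\subset\BD$, let $K^\bullet$ be the complement of the
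unbounded component of $\BC\setminus K$. It is again a compact connected subset of
$\BD$. We use the following standard fact, which is obtained by approximating a
level curve of the Riemann map of the exterior of $K^\bullet$ by a polygon:
\begin{equation}\label{eq:polygon}
 \text{for every open $O\supseteq K^\bullet$ there is $V\in\cV$ with
 $K^\bullet\subseteq V$ and $\overline V\subseteq O$.}
\end{equation}

\subsection{Metric balls}\label{sec:balls}

For a metric $D$ on $\Gamma$, write
\[
 T(\cL)=D(\cL,\partial\BD),\qquad \cA_t=\cB_t(\partial\BD),\qquad
 \cB_t^-(X)=\overline{\textstyle\bigcup_{u<t}\cB_u(X)}.
\]
We call $D$ a \emph{geodesic metric} if $T$ is finite and (i)--(iii) of Axiom (I)
hold for all $X\in\Gamma\cup\{\partial\BD\}$ and $\cL\in\Gamma$. This is a.s.\ the
case under either of Definitions~\ref{def:coupling} and~\ref{def:strong}. Fix such a
metric.

\begin{lemma}\label{lem:balls}
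Let $X\in\Gamma\cup\{\partial\BD\}$, $\cL\in\Gamma$ and $s,t\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $\cB_t(X)$ misses a compact set, then so does $\cB_{t+\varepsilon}(X)$ for
small $\varepsilon>0$. In particular $T>0$ and $\cA_0=\partial\BD$.
\item $\cB_t(X)$ meets $\cB_s(\cL)$ if and only if $D(X,\cL)\le t+s$.
\item $\cB_t(X)$ is connected and saturated.
\item If $t>0$, then $\cB_t(X)=[\cB_t^-(X)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the right-continuity in (ii), since
$\cB_0(\cL)=\hL\subset\BD$. For the other parts, let $P$ be a geodesic from $X$ to
$\cL$.

\step{1}{Loops on a geodesic} We claim that every loop $\cL'$ hit by $P$ satisfies
\begin{equation}\label{eq:between}
 D(X,\cL')+D(\cL',\cL)\le D(X,\cL).
\end{equation}
If $X$ is a loop, this follows from the definition of length. Let $X=\partial\BD$
and $L=T(\cL)=\len(P;D)$. By admissibility, $P$ hits loops $\cL_n$ with
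$\dist(\cL_n,P(0))\to0$. For $u<L$ the ball $\cB_u(\cL)$ is a compact subset of
$\BD$, so $\liminf_nD(\cL_n,\cL)\ge L\ge D(\cL',\cL)$. Whichever of $\cL_n$ and
$\cL'$ is hit first, we have
\[
 D(\cL_n,\cL')+\min\{D(\cL_n,\cL),D(\cL',\cL)\}\le L.
\]
Hence $\limsup_nD(\cL_n,\cL')\le L-D(\cL',\cL)$. So $P(0)\in\cB_u(\cL')$ for every
$u>L-D(\cL',\cL)$, which proves \eqref{eq:between}.

\step{2}{Conclusion} By admissibility, a closed set which contains all the loops hit
by $P$ contains $P$. We use this three times.

If $D(X,\cL)\le t+s$, then \eqref{eq:between} gives $P\subseteq\cB_t(X)\cup\cB_s(\cL)$.
Both closed sets meet the connected set $P$, so they intersect. The converse is
(iii). This proves (b).

Taking $s=0$ in (b) shows that $\cB_t(X)$ is saturated. If $D(X,\cL)\le t$, then
$P\subseteq\cB_t(X)$ by \eqref{eq:between}. So every $\hL$ in $\cB_t(X)$ is joined to
$X$ inside $\cB_t(X)$, and (c) follows by taking the closure.

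If $D(X,\cL)=t>0$, then by \eqref{eq:between} every loop $\cL'\ne\cL$ hit by $P$ has
$D(X,\cL')<t$. Thus $P\subseteq\cB_t^-(X)\cup\hL$, and again the two sets intersect.
Since $[\cB_t^-(X)]$ is closed, it contains $\cB_t(X)$. The reverse inclusion holds
by (c). This proves (d).
\end{proof}

For $V\in\cV$ and $\cL\in\Gamma|_V$, define the \emph{exit time}
\[
 \tau_V(\cL)=\inf\{s\ge0:\cB_s(\cL)\not\subseteq V\}.
\]
By Lemma~\ref{lem:balls}(a), $\cB_s(\cL)\subseteq V$ if and only if $s<\tau_V(\cL)$,
and $0<\tau_V(\cL)\le T(\cL)$.

\begin{lemma}\label{lem:internal}
Let $V\in\cV$ and $\cL\in\Gamma|_V$, and let $W$ be the component of $V^\star$ that
contains $\cL$. Then $\cB_s(\cL;D_W)=\cB_s(\cL)$ for $s<\tau_V(\cL)$, and
\[
 \tau_V(\cL)=\inf\{s\ge0:\cB_s(\cL;D_W)\cap\partial W\ne\emptyset\}.
\]
In other words, $\tau_V(\cL)$ is the distance from $\cL$ to the boundary for the
metric $D_W$ on $\Gamma|_W$.
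\end{lemma}

\begin{proof}
Write $\tau=\tau_V(\cL)$ and let $s<\tau$. The ball $\cB_s(\cL)$ is a connected
saturated subset of $V$, so it lies in $W$. It contains a geodesic from $\cL$ to each
$\cL'$ with $D(\cL,\cL')\le s$, so $D_W(\cL,\cL')=D(\cL,\cL')$ for these loops. As
$D_W\ge D$, the two balls of radius $s$ agree, and they miss $\partial W$.

It follows that $\cB_\tau^-(\cL)\subseteq\cB_\tau(\cL;D_W)\subseteq\overline W$. If
$\cB_\tau^-(\cL)$ were contained in the saturated set $W$, then so would be
$\cB_\tau(\cL)=[\cB_\tau^-(\cL)]$. But $\cB_\tau(\cL)\not\subseteq V$. Hence
$\cB_\tau(\cL;D_W)$ meets $\partial W$.
\end{proof}

\section{Uniqueness of the metric}\label{sec:main}

The two main ingredients are the following. The second is deterministic.

\begin{proposition}\label{prop:meas}
For every geodesic $\CLE_4$ metric coupling, $D^\BD(\cL(0),\partial\BD)$ is a.s.\
equal to a measurable function of $\Gamma$.
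\end{proposition}

\begin{proposition}\label{prop:exit}
Let $\Gamma$ be as in \textup{(C1)}, and let $D$ and $D'$ be geodesic metrics on
$\Gamma$ which have the same exit times $\tau_V(\cL)$ for all $V\in\cV$ and
$\cL\in\Gamma|_V$. Then $D'\le D_\BD$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:meas}
and~\ref{prop:exit}]
In Steps 1--3, $D$ is the metric on $\Gamma$ given by either a geodesic coupling or a
strong metric. In both cases the following holds.
\begin{itemize}
\item[($*$)] Fix a simply connected domain $V\subseteq\BD$ and $z\in\BD\cap\BQ^2$. On
the event $\{z\in V^\star\}$, let $W$ be the component of $V^\star$ containing $z$,
and let $\phi\colon W\to\BD$ be the conformal map with $\phi(z)=0$ and $\phi'(z)>0$.
Given $V^\star$, the image of $(\Gamma|_W,D_W)$ under $\phi$ has the law of
$(\Gamma,D)$.
\end{itemize}
For a coupling this follows from (II) and (III). For a strong metric it follows from
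(II$'$), (III$'$) and (C2).

\step{1}{The distance to the boundary} Let $F(\Gamma)=\BE[t_{\cL(0)}\mid\Gamma]$,
computed for the uniform exploration. The function $F$ does not depend on the choice
of $D$. By (IV), $\BE[T(\cL(0))\mid\Gamma]=F(\Gamma)$. Moreover, $T(\cL(0))$ is a
function of $\Gamma$: by Proposition~\ref{prop:meas} for a coupling, and by
definition for a strong metric. Hence $T(\cL(0))=F(\Gamma)$ a.s.

\step{2}{The exit times} In a bounded domain, the distance from a loop to the
boundary is the infimum of the radii for which its ball is not a compact subset of
the domain. It is therefore preserved by conformal maps. Combining
Lemma~\ref{lem:internal}, ($*$) and Step 1, we find that a.s.
\begin{equation}\label{eq:tau}
 \tau_V(\cL(z))=F\bigl(\phi(\Gamma|_W)\bigr)
 \qquad\text{for all $V\in\cV$ and $z\in V^\star\cap\BQ^2$.}
\end{equation}
Every loop of $\Gamma|_V$ surrounds such a point $z$. So all the exit times are given
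by functions of $\Gamma$ that do not depend on the choice of $D$.

\step{3}{Paths in the open disk suffice} Take $V=\BD$ and $z=0$ in ($*$). Then
$W=\BD$ and $\phi$ is the identity, so the arrays $D_\BD$ and $D$ have the same law.
Since $D_\BD\ge D$, we get $D_\BD=D$ a.s.

\step{4}{Conclusion} Let $D$ and $D'$ be metrics on the same $\Gamma$, each given by
a geodesic coupling or a strong metric, with any joint law. By \eqref{eq:tau}, they
a.s.\ have the same exit times. Proposition~\ref{prop:exit} and Step 3 give
$D'\le D_\BD=D$. By symmetry, $D=D'$ a.s.

For two strong metrics, this is assertion (2) in $\BD$, and (III$'$) extends it to
every $U$.

For assertion (1), let $D$ and $D'$ be conditionally independent copies of $D^\BD$
given $\Gamma$. Since they are a.s.\ equal, their conditional law is a point mass. So
$D^\BD=\Phi(\Gamma)$ a.s.\ for a measurable map $\Phi$. For each $U$, let
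$\phi_U\colon U\to\BD$ be the Riemann map normalized at the first point of $U$ in a
fixed enumeration of $\BQ^2$. Define $\widetilde D^U_{\Gamma_U}$ as the image of
$\Phi(\phi_U(\Gamma_U))$ under $\phi_U^{-1}$. By (III), the law of $(\Gamma_U,D^U)$ is
carried by the graph of $\widetilde D^U$, for every $U$. Hence $\widetilde D$
inherits (I) and (IV). By (II), the pair $(\Gamma_U|_W,(D^U)_W)$ a.s.\ lies on the
graph of $\widetilde D^W$, which is (II$'$). By (III), the image of $(\Gamma_U,D^U)$
under a conformal map $\phi$ a.s.\ lies on the graph of $\widetilde D^{\phi(U)}$,
which is (III$'$).
\end{proof}

\section{Measurability of the distance to the boundary}\label{sec:meas}

In this section we prove Proposition~\ref{prop:meas}. Fix a geodesic $\CLE_4$ metric
coupling, and let $D$ and $D'$ be conditionally independent copies of $D^\BD$ given
$\Gamma$. Write
\[
 \cA_t=\cB_t(\partial\BD;D),\qquad \cB_s=\cB_s(\cL(0);D),\qquad
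 \cB'_s=\cB_s(\cL(0);D'),
\]
and $T=D(\cL(0),\partial\BD)$, $T'=D'(\cL(0),\partial\BD)$. We abbreviate
$(\cA_u)_{u\le t}$ by $\cA_{\le t}$, and similarly for the other processes. By
Lemma~\ref{lem:balls}(b),
\begin{equation}\label{eq:triangle}
 \cA_t\cap\cB_s=\emptyset\quad\Longleftrightarrow\quad t+s<T.
\end{equation}

\subsection{Resampling one of two disjoint balls}

The first lemma says that, as long as the two balls are disjoint, one cannot tell
whether they were grown with the same metric.

\begin{lemma}\label{lem:swap}
For all $s,t\ge0$ and every measurable $f\ge0$,
\[
 \BE\bigl[f(\Gamma,\cA_{\le t},\cB_{\le s});\ \cA_t\cap\cB_s=\emptyset\bigr]
 =\BE\bigl[f(\Gamma,\cA_{\le t},\cB'_{\le s});\ \cA_t\cap\cB'_s=\emptyset\bigr].
\]
\end{lemma}

\begin{proof}
Say that $V\in\cV$ \emph{separates} a pair of sets $(A,B)$ if
$A\cap\overline V=\emptyset$ and $B\subseteq V$.

\step{1}{A fixed polygon} Fix $V\in\cV$ and a cemetery symbol $\dagger$. Let
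$\alpha=\cA_{\le t}$ if $\cA_t\cap\overline V=\emptyset$, and $\alpha=\dagger$
otherwise. Let $\beta=\cB_{\le s}$ if $\cB_s\subseteq V$, and $\beta=\dagger$
otherwise. Define $\beta'$ in the same way from $\cB'$.

Let $\cG$ be as in (II), with $I=\partial\BD$. Let $\cO\subseteq\cG$ be generated by
the loops not contained in $V$. Let $\cI$ be generated by $\cO$ and the pairs
$(\Gamma|_W,D_W)$, where $W$ ranges over the components of $V^\star$. Since
$\partial V^\star\subseteq\overline V$, the event $\cA_t\cap\overline V=\emptyset$
implies $t\le D(\partial\BD,\partial V^\star)$. So $\alpha$ is $\cG$-measurable. By
Lemma~\ref{lem:internal}, $\beta$ is $\cI$-measurable.

The conditional law in (II) depends only on $V^\star$, which is $\cO$-measurable.
Thus $\cG$ and $\cI$ are conditionally independent given $\cO$. Since
$\cO\subseteq\sigma(\Gamma)\subseteq\cI$, every $G\in\cG$ satisfies
$\BP[G\mid\cI]=\BP[G\mid\cO]=\BP[G\mid\Gamma]$. Hence $\alpha$ and $\beta$ are
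conditionally independent given $\Gamma$. The same holds for $\alpha$ and $\beta'$ by
construction, and $\beta$ and $\beta'$ have the same conditional law given $\Gamma$.
Therefore $(\Gamma,\alpha,\beta)$ and $(\Gamma,\alpha,\beta')$ have the same law. In
particular, for every measurable $f\ge0$,
\begin{equation}\label{eq:swapV}
\begin{split}
 &\BE\bigl[f(\Gamma,\cA_{\le t},\cB_{\le s});\ V\text{ separates }(\cA_t,\cB_s)\bigr]\\
 &\qquad=\BE\bigl[f(\Gamma,\cA_{\le t},\cB'_{\le s});\
 V\text{ separates }(\cA_t,\cB'_s)\bigr].
\end{split}
\end{equation}

\step{2}{Summing over polygons} Suppose that $\cA_t\cap\cB_s=\emptyset$. Then
$\cA_t\cup(\BC\setminus\BD)$ is a closed, connected, unbounded set which misses
$\cB_s$, so it misses $\cB_s^\bullet$. By \eqref{eq:polygon}, some polygon separates
$(\cA_t,\cB_s)$. The same applies to $\cB'_s$. Enumerate $\cV$ as $V_1,V_2,\dots$
Apply \eqref{eq:swapV} to $V_n$, with $f$ multiplied by the indicator that none of
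$V_1,\dots,V_{n-1}$ separates the two balls, and sum over $n$.
\end{proof}

\subsection{The remaining distance has no jumps}

Let
\[
 R_t=\inf\{s\ge0:\cA_t\cap\cB'_s\ne\emptyset\}
\]
be the $D'$-distance from $\cL(0)$ to the $D$-ball $\cA_t$. The process $R$ is
non-increasing, $R_0=T'$, and $R_t=0$ for $t\ge T$. By Lemma~\ref{lem:balls}(a)
applied to $D'$,
\begin{equation}\label{eq:R}
 \cA_t\cap\cB'_s=\emptyset\quad\Longleftrightarrow\quad s<R_t.
\end{equation}

\begin{lemma}\label{lem:cont}
Almost surely, $t\mapsto R_t$ is continuous.
\end{lemma}

\begin{proof}
Right-continuity follows from \eqref{eq:R} and Lemma~\ref{lem:balls}(a) applied to
$\cA_t$. A jump from the left would mean that $\cA$ reaches two balls $\cB'_r$ and
$\cB'_s$ of different radii at the same instant. This cannot happen for $\cB$, and we
transfer this fact to $\cB'$.

\step{1}{A positive gap} Fix rationals $0<r<s$. With $\dist$ denoting Euclidean
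distance, set
\[
 \Delta=\inf\bigl\{\dist(\cA_u,\cB_r):u\in\BQ\cap[0,\infty),\
 \cA_u\cap\cB_s=\emptyset\bigr\},
\]
and define $\Delta'$ in the same way with $\cB'$ in place of $\cB$. If $T\le s$, then
$\Delta=\infty$. If $T>s$, then \eqref{eq:triangle} shows that every $u$ in the
infimum is less than $T-s$, and that the compact sets $\cA_{T-s}$ and $\cB_r$ are
disjoint. In both cases $\Delta>0$.

\step{2}{Transfer to the independent copy} Fix $\varepsilon>0$ and rationals
$0\le u_1<\dots<u_k$. Consider the event that, for some $i$, we have
$\dist(\cA_{u_i},\cB_r)<\varepsilon$ and $\cA_{u_i}\cap\cB_s=\emptyset$. Since $\cA$
is increasing, this event is the disjoint union over $i$ of the events
\[
 \bigl\{i\text{ is the least index with }\dist(\cA_{u_i},\cB_r)<\varepsilon\bigr\}
 \cap\{\cA_{u_i}\cap\cB_s=\emptyset\}.
\]
By Lemma~\ref{lem:swap} with $t=u_i$, each of these keeps its probability when $\cB$
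is replaced by $\cB'$. Letting $\{u_1,\dots,u_k\}$ increase to $\BQ\cap[0,\infty)$
gives $\BP[\Delta'<\varepsilon]=\BP[\Delta<\varepsilon]$. Hence a.s.\ $\Delta'>0$,
simultaneously for all rationals $0<r<s$.

\step{3}{Conclusion} Suppose that $R_t<\lim_{u\uparrow t}R_u$ for some $t>0$, and
choose rationals $r<s$ strictly between these two numbers. By \eqref{eq:R}, $\cA_u$
misses $\cB'_s$ for all $u<t$, while $\cA_t$ meets $\cB'_r$. By
Lemma~\ref{lem:balls}(c) and (d), $\cB'_r$ is saturated and $\cA_t=[K]$, where
$K=\overline{\bigcup_{u<t}\cA_u}$. So $\cB'_r$ meets $K$. This means that
$\Delta'=0$, which Step 2 excludes.
\end{proof}

\subsection{The martingale}

\begin{proof}[Proof of Proposition~\ref{prop:meas}]
By (IV) and (C3), $\BE[T]<\infty$. Let $\cF_t=\sigma(\Gamma,\cA_{\le t})$. Let $m_t$
be the integral of $R_t$ over $D'$, with $(\Gamma,D)$ held fixed, against a regular
conditional law of $D'$ given $\Gamma$. Then $m_t$ is a function of $(\Gamma,\cA_t)$,
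and $m_t=\BE[R_t\mid\Gamma,D]$. The process $m$ is non-increasing,
$m_0=\BE[T'\mid\Gamma]<\infty$, and $m_t=0$ for $t\ge T$. By Lemma~\ref{lem:cont},
Fubini's theorem and dominated convergence (as $R_t\le T'$), it is a.s.\ continuous.

For $G\in\cF_t$, we apply \eqref{eq:triangle}, Lemma~\ref{lem:swap} and \eqref{eq:R}
in turn to get
\begin{align*}
 \BE[(T-t)^+;G]&=\int_0^\infty\BP[G,\ \cA_t\cap\cB_s=\emptyset]\,ds\\
 &=\int_0^\infty\BP[G,\ \cA_t\cap\cB'_s=\emptyset]\,ds=\BE[R_t;G]=\BE[m_t;G].
\end{align*}
Also, $t\wedge T$ is $\cF_t$-measurable, because $T\le u$ if and only if
$\cL(0)\subseteq\cA_u$. Therefore
\[
 \BE[T\mid\cF_t]=t\wedge T+m_t.
\]
The right side is thus a continuous martingale of finite variation. Such a martingale
is a.s.\ constant \cite[Chapter~IV, Proposition~1.2]{RY99}. It equals
$\BE[T'\mid\Gamma]$ at time $0$, and it equals $T$ from time $T$ on. Hence
$T=\BE[T'\mid\Gamma]$ a.s.
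\end{proof}

\begin{remark}\label{rem:arc}
Suppose that the axioms are assumed only for proper arcs. If $I_1$ and $I_2$ are
closed half-circles covering $\partial\BD$, then $T(\cL)=\min_iD(\cL,I_i)$ and
$\cA_t=\cB_t(I_1)\cup\cB_t(I_2)$, so (I) holds for $X=\partial\BD$ as well. The choice
$I=\partial\BD$ in (II) served only to make $\alpha$ measurable for $\cG$ in the proof
of Lemma~\ref{lem:swap}. The balls around loops already ensure this, as follows.

For $h>0$, let $K^h_0=\partial\BD$, and let $K^h_{n+1}$ be the closure of the union of
$K^h_n$ and all $\hL$ such that $\cB_h(\cL)$ meets $K^h_n$ and misses $\overline V$.
These sets are $\cG$-measurable for any choice of $I$. By Lemma~\ref{lem:balls}(b),
the inclusion $\cB_h(\cL)\subseteq\cA_{T(\cL)+h}$ and induction, we have
$K^h_n\subseteq\cA_{nh}$, with equality if $\cA_{(n+1)h}$ misses $\overline V$. So the
closure $\widetilde\cA_u$ of $\bigcup_{n\ge1}K_n^{u/n}$ is contained in $\cA_u$, and
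equals it if $\cA_u$ misses $\overline V$. Finally, apply Lemma~\ref{lem:balls}(d) at
the time when $\cA$ first meets $\overline V$. It shows that, for $t>0$, the ball
$\cA_t$ meets $\overline V$ if and only if $[K]$ does, where $K$ is the closure of
$\bigcup_{u\in(0,t)\cap\BQ}\widetilde\cA_u$. Hence $\alpha$ is $\cG$-measurable.
\end{remark}

\section{Recovering the metric from exit times}\label{sec:exit}

In this section we prove Proposition~\ref{prop:exit}. Nothing is random: $\Gamma$ is
as in (C1) and $D$ is a geodesic metric on $\Gamma$. Write
\[
 D^\partial(\cL_1,\cL_2)=\min\{D(\cL_1,\cL_2),\ T(\cL_1)+T(\cL_2)\}.
\]

\subsection{Separating two balls by polygons}

A ball may surround a loop before reaching it, so two disjoint balls need not lie in
disjoint polygons. The point of the next lemma is that the two radii can be chosen so
that they do, without changing their sum.

\begin{lemma}\label{lem:formula}
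For every loop $\cL$, the number $T(\cL)$ is the supremum of $\tau_V(\cL)$ over the
polygons $V\supseteq\cL$. For distinct loops $\cL_1$ and $\cL_2$,
\[
 D^\partial(\cL_1,\cL_2)=\sup\bigl(\tau_{V_1}(\cL_1)+\tau_{V_2}(\cL_2)\bigr),
\]
where the supremum is over disjoint polygons $V_1\supseteq\cL_1$ and
$V_2\supseteq\cL_2$.
\end{lemma}

\begin{proof}
We have $\tau_V(\cL)\le T(\cL)$. For $s<T(\cL)$, the ball $\cB_s(\cL)$ is a compact
subset of $\BD$ and so lies in a polygon. This proves the first assertion. Write
$\delta=D^\partial(\cL_1,\cL_2)$.

\step{1}{The supremum is at most $\delta$} Let $V_1$ and $V_2$ be disjoint, and let
$0\le s_i<\tau_{V_i}(\cL_i)$. The balls $\cB_{s_i}(\cL_i)$ are disjoint, so
$s_1+s_2<D(\cL_1,\cL_2)$ by Lemma~\ref{lem:balls}(b). Also $s_i<T(\cL_i)$. Hence
$s_1+s_2<\delta$.

\step{2}{Two disjoint balls cannot surround each other} For $i=1,2$, let $S_i$ be the
set of $s\ge0$ such that $\cB_s(\cL_i)\subset\BD$ and $\cB_s(\cL_i)^\bullet$ misses
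the other loop. This is a bounded interval containing $0$. We claim that
$\sup S_1+\sup S_2\ge\delta$.

If not, choose $s_i>\sup S_i$ with $s_1+s_2<\delta$, and let $K_i=\cB_{s_i}(\cL_i)$.
By Lemma~\ref{lem:balls}(b) and the definition of $\delta$, these balls are disjoint
and do not both meet $\partial\BD$. Let $z$ be a point of $K_1\cup K_2$ of largest
modulus; say $z\in K_2$. Then $K_1\subset\BD$. Moreover,
$K_2\cup\{\lambda z:\lambda\ge1\}$ is an unbounded connected set which misses $K_1$,
so it misses $K_1^\bullet$. Hence $s_1\in S_1$, a contradiction.

\step{3}{The supremum is at least $\delta$} Let $0\le r<\delta$. By Step 2, we can
write $r=s_1+s_2$ with $s_i\in S_i$. The balls $K_i=\cB_{s_i}(\cL_i)$ are disjoint.
The connected set $K_2$ misses $K_1$ and contains $\cL_2$, which lies outside
$K_1^\bullet$. So $K_2$ misses $K_1^\bullet$. In turn, the connected set
$K_1^\bullet$ misses $K_2$ and contains $\cL_1$, which lies outside $K_2^\bullet$. So
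$K_1^\bullet$ misses $K_2^\bullet$. By \eqref{eq:polygon}, there are disjoint polygons
$V_i\supseteq K_i$, and for these $\tau_{V_1}(\cL_1)+\tau_{V_2}(\cL_2)>r$.
\end{proof}

\subsection{From short distances to all distances}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
By Lemma~\ref{lem:formula}, the metrics $D$ and $D'$ have the same functions $T$ and
$D^\partial$. Let $P$ be an admissible path in the open disk $\BD$ from $\cL_1$ to
$\cL_2$, with $L=\len(P;D)<\infty$. We must show that $D'(\cL_1,\cL_2)\le L$. Let $S$
be the set of loops hit by $P$.

\step{1}{Short distances in $S$ agree} The range of $P$ is compact and misses
$\cA_0=\partial\BD$. By Lemma~\ref{lem:balls}(a), it misses $\cA_c$ for some $c>0$,
so $T>c$ on $S$. Let $\cL,\cL'\in S$ satisfy $D(\cL,\cL')\le c$. Then
\[
 \min\{D'(\cL,\cL'),\ T(\cL)+T(\cL')\}=D^\partial(\cL,\cL')=D(\cL,\cL')
 <T(\cL)+T(\cL'),
\]
and therefore $D'(\cL,\cL')=D(\cL,\cL')$.

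\step{2}{Cutting $S$ into small classes} For each $\cL\in S$, choose a time $u$ with
$P(u)\in\cL$, and set $\ell(\cL)=\len(P|_{[0,u]};D)\in[0,L]$. (The supremum defining
length makes sense for any path.) Appending two loops to a chain in that supremum
shows that $D(\cL,\cL')\le|\ell(\cL)-\ell(\cL')|$ on $S$. Take any $n$ with
$L/n\le c$, and sort the loops of $S$ according to which of $n$ equal subintervals of
$[0,L]$ contains $\ell(\cL)$. This splits $S$ into at most $n$ classes of
$D$-diameter at most $L/n$. By Step 1, their $D'$-diameters are also at most $L/n$.

Let $g(\cL)=D'(\cL_1,\cL)$. Then the closure of $g(S)$ is covered by $n$ closed
intervals of length $L/n$, so it has Lebesgue measure at most $L$. It remains to show
that this closure contains $[0,g(\cL_2)]$.

\step{3}{The set $g(S)$ has no gap} Suppose that $g(S)$ misses an interval $(a,b)$
with $0\le a<b\le g(\cL_2)$. In Step 2, take $n$ so large that $L/n<b-a$. From each
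class that contains a loop with $g\ge b$, choose one such loop. Let $K$ be the union
of the finitely many balls $\cB_{L/n}(\cL;D')$ around the chosen loops. By
Lemma~\ref{lem:balls}(b), the closed sets $\cB_a(\cL_1;D')$ and $K$ are disjoint.
Their union contains every loop of $S$, so by admissibility it contains $P$. But the
first set contains $P(0)$ and the second contains $P(1)$. This contradicts the
connectedness of $P$. Hence $D'(\cL_1,\cL_2)=g(\cL_2)\le L$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
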